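\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,microtype,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\crefname{observation}{Observation}{Observations}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dehn}{\mathcal{D}}
\newcommand{\symdehn}{\widehat{\mathcal{D}}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hrho}{\widehat{\rho}}

\title{Orthogonal Dissection into Few Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, how the rank of the Dehn invariant of an axis-parallel polytope constrains the minimum number of boxes into which it can be dissected. In dimension $d$, if the rank is $r$, the minimum lies between $r$ and $(d-1)(r-1)+1$, and every value in this range occurs. This holds both when pieces may only be translated and, with product rank in place of tensor rank, when they may be rotated. The case $d=2$ without rotation is a theorem of Eppstein. For polygons with rotation, we replace his factor-two approximation by an exact formula. It can be evaluated in polynomial time with a factoring oracle, and to within an additive error of two without one. In each dimension $d\ge3$, with or without rotation, minimizing the number of boxes is polynomial-time equivalent to Hilbert's tenth problem over the rationals, whose undecidability was recently announced.
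\end{abstract}

\section{Introduction}

How few boxes can be made from a given axis-parallel shape? If we may only cut the shape, this is a classical partition problem, solvable in polynomial time in the plane and $\mathsf{NP}$-complete in three dimensions~\cite{DieKal}. In an \emph{orthogonal dissection} we may also translate the pieces and glue them together again, and in an \emph{orthogonal dissection with rotation} we may turn them through right angles as well. Every shape with rational coordinates then becomes a single box. For other shapes the answer depends on the rational linear relations among the coordinates.

These relations are recorded by a tensor, the \emph{orthogonal Dehn invariant}, which goes back to Dehn's work on rectangles~\cite{Deh}. Eppstein~\cite{Epp} proved that the minimum number of rectangles obtainable from a polygon without rotation is the rank of this tensor, and so can be found in polynomial time. With rotation, he expressed the minimum as the least rank of a matrix with a prescribed symmetric part. He approximated it within a factor of two and left its exact computation open.

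In higher dimensions, Cornulier and Lacourte~\cite{CorLac} showed that the corresponding tensor still decides whether one shape can be dissected into another. Its rank, however, no longer counts boxes. Remove a unit cube from a corner of a cube of side $\sqrt2$. The invariant of the remaining shape has rank two, but we will see that every orthogonal dissection of it produces at least three boxes. Rotation brings a different complication, even in the plane. A large square with $k$ equal square holes, whose side is incommensurable with its own, can be dissected with rotation into one rectangle exactly when $k$ is a perfect square.

\subsection{New results}

Our main result extends Eppstein's theorem to all dimensions and to both kinds of dissection. If a $d$-dimensional orthogonal polytope has an invariant of rank $r$, then its minimum number of boxes $m$ satisfies
\[ r\le m\le (d-1)(r-1)+1, \]
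and every pair $(r,m)$ of positive integers allowed by these inequalities occurs (\cref{thm:main}). Rank means tensor rank when rotation is forbidden and product rank when it is allowed. For $d=2$ the two bounds coincide. The upper bound comes from an extension of Eppstein's construction. Its sharpness comes from a lower bound of a different type, which counts the positive eigenvalues of the second derivative of volume. For sums and differences of boxes with independent side lengths we also find the exact minimum without rotation (\cref{thm:independent}). This formula shows that for $d\ge3$ the problem is $\mathsf{NP}$-hard even when an optimal decomposition of the tensor is supplied (\cref{cor:partition}).

For polygons with rotation, the minimum number of rectangles is exactly $n-w$, where $n$ is the matrix rank of the symmetrized invariant and $w$ is its Witt index over $\Q$ (\cref{thm:witt}). Given a factoring oracle, this number can be computed in polynomial time. Without the oracle we can compute an upper bound that is too large by at most two. Reducing this error to one would solve the quadratic residuosity problem (\cref{thm:plane-algorithm,thm:residuosity}).

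Finally, we determine the complexity of the problem in all remaining dimensions. For each $d\ge3$, with or without rotation, it is polynomial-time equivalent to deciding whether a system of polynomial equations has a rational solution (\cref{thm:h10}). The analogous statement for tensor rank is due to Shitov~\cite{Shi} and to Schaefer and \v{S}tefankovi\v{c}~\cite{SchSte}. We follow their approach, but must ensure that all terms have positive volume, and we need a different construction for rotations. The equivalence is unconditional. Together with recent preprints on Hilbert's tenth problem over $\Q$~\cite{OAI,BhaBur}, it implies that no algorithm computes the minimum number of boxes in three dimensions (\cref{cor:undecidable}).

\section{Model of computation}
\label{sec:model}

Throughout, the dimension $d\ge2$ is fixed.

\begin{definition}
A \emph{box} is a product of $d$ closed bounded intervals of positive length, and an \emph{orthogonal polytope} is a nonempty finite union of boxes, not necessarily connected. An \emph{orthogonal dissection} of $P$ into $Q$ is a subdivision of $P$ into finitely many boxes that can be translated to form a subdivision of $Q$. In a dissection \emph{with rotation} we may also permute the side lengths of each piece. We write $\beta(P)$ for the least number of disjoint boxes into whose union $P$ has an orthogonal dissection, and $\hbeta(P)$ for the least number with rotation.
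\end{definition}

As in~\cite{Epp}, a \emph{rational basis} is a finite set of real numbers that are linearly independent over $\Q$. An input polytope is a list of boxes with disjoint interiors, whose coordinates are given by their coefficients over a rational basis.

Our structural theorems hold for arbitrary real coordinates, and our counting algorithms in the plane read only the coefficients. For the other computational results we measure time in bit operations, and take the basis elements from a real number field $\Q(\theta)$. The number $\theta$ is specified by the coefficient list of its minimal polynomial and a rational isolating interval. Arithmetic, comparison, and rational approximation then take polynomial time. In our reductions an $n$-element basis always has the form $q_i2^{i/n}$ for $0\le i<n$, with positive rational $q_i$. These numbers are independent because $X^n-2$ is irreducible, and we can choose the $q_i$ to place them in any prescribed intervals of positive numbers.

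\section{The orthogonal Dehn invariant}

All tensor products and symmetric powers are over $\Q$.

\begin{definition}
Subdivide $P$ into boxes, and let the $i$th box have side lengths $a_{i1},\dots,a_{id}$. The \emph{Dehn invariant} of $P$ is
\[ \dehn(P)=\sum_i a_{i1}\otimes\dots\otimes a_{id}\in\R^{\otimes d}. \]
The \emph{symmetrized Dehn invariant} $\symdehn(P)$ is its image in the symmetric power $\operatorname{Sym}^d\R$.
\end{definition}

Cutting a box into a grid does not change the sum, by multilinearity, and any two subdivisions have a common refinement by grids. Thus $\dehn$ is well defined and invariant under orthogonal dissection, and $\symdehn$ is invariant under dissection with rotation. The \emph{volume} of a tensor is its image under the linear map that sends $a_1\otimes\dots\otimes a_d$ to the real number $a_1\cdots a_d$.

If we treat the elements of a rational basis as variables, then each side length is a rational linear form and $\symdehn(P)$ is a rational homogeneous polynomial of degree $d$. We use the same letter for a basis element and its variable. Evaluating the polynomial at the basis elements gives the volume.

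\begin{definition}
The \emph{tensor rank} $\rho(P)$ is the least number of tensors $a_1\otimes\dots\otimes a_d$ with sum $\dehn(P)$. The \emph{product rank}, or Chow rank, $\hrho(P)$ is the least number of products of $d$ rational linear forms with sum $\symdehn(P)$.
\end{definition}

In these sums the factors may be negative real numbers. Whether or not we insist on positive factors, there is no advantage in enlarging the basis:

\begin{observation}
\label{obs:project}
Suppose that the coordinates of $P$ lie in a finite-dimensional rational subspace $V\subset\R$. Any expression for $\dehn(P)$ or $\symdehn(P)$ as a sum of products can be replaced by one of the same length with all factors in $V$, keeping positive factors positive.
\end{observation}

\begin{proof}
Extend a basis of $V$ until it spans all the factors. Apply to every factor a linear map that fixes $V$ and sends each new basis element to a sufficiently close element of the dense set $V$.
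\end{proof}

\section{Dissectability}

The next lemma is due to Eppstein~\cite{Epp} in the plane, and its version without rotation appears for all dimensions in~\cite{CorLac}. We include the short proof, by the known method of choosing a positive basis.

\begin{lemma}
\label{lem:complete}
If $\dehn(P)=\dehn(Q)$, then $P$ has an orthogonal dissection into $Q$. If $\symdehn(P)=\symdehn(Q)$, it has one with rotation.
\end{lemma}

\begin{proof}
Subdivide $P$ and $Q$ into boxes, and let $S$ be the set of their side lengths. Identify the rational span of $S$ with $\Q^n$. Its inclusion in $\R$ extends to a linear function $e\colon\R^n\to\R$ that is positive on $S$. In the hyperplane $e=1$, choose an $(n-1)$-simplex whose relative interior contains all the points $s/e(s)$ for $s\in S$. Its vertices form a basis of $\R^n$ on which $e$ is positive and in which every $s\in S$ has positive coefficients. These conditions are open, so we may perturb the basis into $\Q^n$. After dividing it by a common denominator, we have a rational basis of positive numbers over which every side length has positive integer coefficients.

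Now cut each box into a grid of boxes whose sides are basis elements. The number of pieces of each shape is a coefficient of $\dehn$. The number of each shape up to permutation of its sides is a coefficient of $\symdehn$. Equality of the invariants therefore matches the pieces of $P$ with those of $Q$.
\end{proof}

Consequently, $\beta(P)$ and $\hbeta(P)$ are the least numbers of products with \emph{positive} factors that sum to $\dehn(P)$ and $\symdehn(P)$, respectively.

\section{Geometric realizability}

To remove the negative terms from an expression, we place the negative boxes inside the positive ones, as Eppstein does for rectangles. The cost of doing so comes from the following subdivision.

\begin{observation}
\label{obs:corner}
If $0<t_j<s_j$ for $1\le j\le k$, then the closure of $\prod_j[0,s_j]\setminus\prod_j[0,t_j]$ can be subdivided into $k$ boxes of dimension $k$.
\end{observation}

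\begin{proof}
Classify its points by the first index $j$ at which the coordinate exceeds $t_j$.
\end{proof}

\begin{lemma}
\label{lem:realize}
Let $D\in\R^{\otimes d}$ be a sum of $r$ nonzero product tensors, with positive total volume. Then $D$ is the Dehn invariant of a union of at most $(d-1)(r-1)+1$ disjoint boxes. Given the $r$ terms, these boxes can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Each term is plus or minus the invariant of a box, which we call positive or negative accordingly. If all are positive we are done. Otherwise let $V^+>V^->0$ be the total volumes of the positive and the negative boxes, and choose a rational $\lambda>1$ with $\lambda^{2(d-1)}V^-<V^+$.

Multiplying one side of a box by a positive rational number and dividing its first side by the same number preserves its invariant. We may therefore assume that sides $2,\dots,d$ of every positive box lie in $(1,\lambda)$, and that those of every negative box lie in $(1/\lambda,1)$. The sums $L^+$ and $L^-$ of the first sides of the positive and the negative boxes then satisfy
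\[ L^+>V^+/\lambda^{d-1}>\lambda^{d-1}V^->L^-. \]
Place the positive boxes end to end along the interval $[0,L^+]$ of the first axis, with each of their other coordinates starting at zero. Place the negative boxes along $[0,L^-]$ in the same way. The second row of boxes is contained in the first, and their difference has invariant $D$.

Cut the difference perpendicular to the first axis at the far end of every box except the last positive one. These at most $r-1$ cuts produce at most $r$ slabs. Each slab beyond $L^-$ is a box, and there is at least one of them. Every other slab is the product of an interval with a shape as in \cref{obs:corner}, for $k=d-1$. This gives at most $(d-1)(r-1)+1$ boxes. Only polynomially many arithmetic operations, comparisons, and rational approximations were used.
\end{proof}

The same lemma realizes symmetrized invariants: order the factors of each term arbitrarily.

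\section{A lower bound from the Hessian}

The second derivative of the volume of a box, with respect to its sides, has only one positive eigenvalue. This lets us bound the number of boxes by counting eigenvalues, in the manner of the Graham--Pollak theorem~\cite{GraPol}. Hessians have been used for other algebraic lower bounds by Mignon and Ressayre~\cite{MigRes}, and their signatures by Yabe~\cite{Yab}.

\begin{lemma}
\label{lem:hessian}
Let the polynomial $F$ represent $\symdehn(P)$ over the rational basis $b_1,\dots,b_n$. Then $\hbeta(P)$ is at least the number of positive eigenvalues of the Hessian of $F$ at the point $b=(b_1,\dots,b_n)\in\R^n$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_d$ be linear forms that are positive at $b$. The second derivative of their product at $b$, in the direction $\xi\in\R^n$, is
\begin{equation}
\label{eq:hessian}
\ell_1(b)\cdots\ell_d(b)\biggl(\Bigl(\sum_j u_j\Bigr)^2-\sum_j u_j^2\biggr),
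\qquad\text{where } u_j=\frac{\ell_j(\xi)}{\ell_j(b)}.
\end{equation}
This is nonpositive whenever $\xi$ satisfies the linear equation $\sum_j u_j=0$. By \cref{obs:project}, $F$ is a sum of $\hbeta(P)$ such products. Its Hessian is therefore nonpositive on a subspace of codimension at most $\hbeta(P)$.
\end{proof}

\begin{lemma}
\label{lem:sharp}
For all integers $r\ge1$ and $r\le m\le(d-1)(r-1)+1$, there is an orthogonal polytope $P$ with $\rho(P)=\hrho(P)=r$ and $\beta(P)=\hbeta(P)=m$.
\end{lemma}

\begin{proof}
For $r=1$ take a box. Otherwise, since $0\le m-r\le(d-2)(r-1)$, we can write
\[ m-r=(d-2)h+(s-2),\qquad 0\le h\le r-2,\quad 2\le s\le d. \]
Let $g=r-2-h$, so that $m=s+(d-1)h+g$. Start with a large box $\prod_j[0,x_j]$ and remove the notch
\[ [0,y_1]\times\dots\times[0,y_s]\times[0,x_{s+1}]\times\dots\times[0,x_d], \]
where the $y_j$ are small. Remove $h$ more small boxes, placed end to end after this notch along the first axis, with their other coordinates starting at zero. Finally, add $g$ separate boxes. Choose the $x_j$, the $y_j$, and the sides of the other $g+h$ boxes to form a rational basis, of size $d(r-1)+s$. The resulting polytope $P$ has symmetrized invariant
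\[ F=x_1\cdots x_d-y_1\cdots y_s\,x_{s+1}\cdots x_d-N_1-\dots-N_h+B_1+\dots+B_g, \]
where each $N_i$ and each $B_i$ is a product of $d$ variables that occur nowhere else.

The construction gives $\hrho(P)\le\rho(P)\le r$. The first partial derivatives of $F$ are nonzero and, because $s\ge2$, no two of them share a monomial. They therefore span a space of dimension $d(r-1)+s$. The derivatives of a single product of $d$ linear forms span a space of dimension at most $d$. Hence $\hrho(P)\ge r$.

Cutting the large box perpendicular to the first axis at the end of each notch, and applying \cref{obs:corner}, subdivides $P$ into $(s-1)+(d-1)h+1+g=m$ boxes. Thus $\hbeta(P)\le\beta(P)\le m$.

For the reverse inequality, restrict the Hessian of $F$ to the directions in which $x_{s+1},\dots,x_d$ stay fixed. The terms of $F$ now involve disjoint sets of variables, so the restricted Hessian is block diagonal. In $k$ variables, the form $(\sum u_j)^2-\sum u_j^2$ has one positive and $k-1$ negative eigenvalues. By \eqref{eq:hessian}, the first term of $F$ contributes one positive eigenvalue, the second contributes $s-1$, each $-N_i$ contributes $d-1$, and each $B_i$ contributes one. The total is $m$, and \cref{lem:hessian} gives $\hbeta(P)\ge m$.
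\end{proof}

\section{Putting the bounds together}

\begin{theorem}
\label{thm:main}
Every orthogonal polytope $P$ of dimension $d\ge2$ satisfies
\begin{align*}
\rho(P)&\le\beta(P)\le(d-1)\bigl(\rho(P)-1\bigr)+1,\\
\hrho(P)&\le\hbeta(P)\le(d-1)\bigl(\hrho(P)-1\bigr)+1.
\end{align*}
In each line, every pair of positive integers satisfying the inequalities occurs as the rank and the minimum number of boxes of some polytope.
\end{theorem}

\begin{proof}
A dissection into $m$ boxes expresses the invariant as a sum of $m$ products, which gives the lower bounds. For the upper bounds, apply \cref{lem:realize} to a shortest expression for the invariant, and dissect $P$ into the resulting boxes by \cref{lem:complete}. The last assertion is \cref{lem:sharp}.
\end{proof}

When the terms have independent sides, we can say exactly where $\beta(P)$ falls in this range. A multiset of nonzero vectors is \emph{connected} if it cannot be split into two nonempty parts whose spans meet only in zero. Every finite multiset of nonzero vectors can be partitioned into connected components whose spans form a direct sum. We use the splitting theorem of Lovitz and Petrov~\cite{LovPet}: over any field, if a connected multiset of at least two product tensors has $j$th factors spanning a space of dimension $n_j$, then the tensors span a space of dimension at least $1+\sum_j(n_j-1)$.

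\begin{theorem}
\label{thm:independent}
Suppose that $\dehn(P)=T_1+\dots+T_r$, where the $T_i$ are product tensors whose $j$th factors are linearly independent over $\Q$ for each $j$. Let $\kappa$ be the largest number of parts in a partition of these terms into sets of positive total volume. Then $\rho(P)=r$ and
\[ \beta(P)=(d-1)r-(d-2)\kappa. \]
\end{theorem}

\begin{proof}
Grouping the last $d-1$ factors together turns $\dehn(P)$ into a matrix of rank $r$, so $\rho(P)=r$. Applying \cref{lem:realize} to each part of an optimal partition gives the stated number of boxes.

Conversely, let $\dehn(P)=B_1+\dots+B_m$, where the $B_i$ are invariants of boxes. The multiset $\{T_1,\dots,T_r,-B_1,\dots,-B_m\}$ has sum zero, and therefore so does each of its components. Suppose that a component contains $r'$ of the $T_i$ and $m'$ of the $-B_i$. We have $m'>0$ because the $T_i$ are independent. Its $T_i$ thus have positive total volume, and in particular $r'>0$. It follows that there are at most $\kappa$ components. The span of the component has dimension at most $r'+m'-1$, so the splitting theorem gives
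\[ r'+m'-1\ge 1+d(r'-1),\qquad\text{that is,}\qquad m'\ge(d-1)r'-(d-2). \]
Summing over the components gives $m\ge(d-1)r-(d-2)\kappa$.
\end{proof}

The notched cube of the introduction has $d=3$, $r=2$, and $\kappa=1$, so it needs three boxes. For $d\ge3$ the formula depends on the numerical values of the basis elements, which play no role in the plane.

\begin{corollary}
\label{cor:partition}
For each $d\ge3$, computing $\beta(P)$ is $\mathsf{NP}$-hard, even when the input includes an expression for $\dehn(P)$ with $\rho(P)$ terms.
\end{corollary}

\begin{proof}
We reduce from the $\mathsf{NP}$-complete problem of splitting positive integers $t_1,\dots,t_k$, of even sum $2S$, into two sets of sum $S$~\cite{Kar}. Choose $r=k+2$ product tensors with independent factors, whose volumes differ by less than $1/(8r)$ from $t_1,\dots,t_k,\frac14-S,\frac14-S$. Their total volume lies between $3/8$ and $5/8$, so \cref{lem:realize} realizes their sum by a polytope $P$.

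In a partition into sets of positive volume, every set has volume less than $5/8$, and must contain one of the two negative terms. Hence $\kappa\le2$. A set with one negative term has positive volume exactly when its integers sum to at least $S$. Thus $\kappa=2$ exactly when the integers can be split, and by \cref{thm:independent} the value of $\beta(P)$ determines $\kappa$.
\end{proof}

\section{Polygons with rotation}

For $d=2$, \cref{thm:main} gives $\hbeta(P)=\hrho(P)$, which is equivalent to Eppstein's description of the minimum as a rank minimization problem. We solve that problem by viewing $\symdehn(P)$ as a rational quadratic form $F$.

After changing basis and discarding unused variables, $F$ is nondegenerate in $n$ variables, where $n$ is the rank of its matrix. This does not affect its product rank, because unused variables can be set to zero in any expression for $F$. Its \emph{Witt index} $w$ is the largest dimension of a subspace of $\Q^n$ on which it vanishes. Witt's decomposition theorem~\cite{MilHus} provides coordinates in which
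\begin{equation}
\label{eq:witt}
F=\sum_{i=1}^{w}u_iv_i+\sum_{j=1}^{a}c_jt_j^2,\qquad a=n-2w.
\end{equation}
The second sum has no nontrivial rational zero and is called the \emph{anisotropic part} of $F$. If $a=0$, then $F$ is \emph{hyperbolic}. The algebra in the next proof is classical, and also gives the number of multiplications needed to evaluate a quadratic form; see~\cite{BCS}.

\begin{theorem}
\label{thm:witt}
The minimum number of rectangles into which an orthogonal polygon can be dissected with rotation is $n-w=(n+a)/2$.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:witt} has $n-w$ products. Conversely, if $F=\sum_{i=1}^m\ell_i\ell_i'$, then $F$ vanishes on the subspace $\ell_1=\dots=\ell_m=0$, so $w\ge n-m$. Hence $\hrho(P)=n-w$, and \cref{thm:main} applies.
\end{proof}

For the square with $k$ holes, $F=x^2-ky^2$. Its Witt index is one if $k$ is a perfect square and zero otherwise.

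Let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $F$, and let $\sigma=n_+-n_-$ be its signature. We use the Hasse--Minkowski theorem, that a rational quadratic form has a nontrivial rational zero if it has one over $\R$ and over every $\Q_p$. We also use Meyer's theorem, that every indefinite rational form in at least five variables has such a zero~\cite[Chapter~IV]{Ser}.

\begin{theorem}
\label{thm:plane-algorithm}
For orthogonal polygons, $\hbeta(P)$ can be computed in polynomial time with an oracle for integer factoring. Moreover,
\[ \max\{n_+,n_-\}\le\hbeta(P)\le\max\bigl\{n_+,n_-,\lfloor n/2\rfloor+2\bigr\}. \]
Thus, without an oracle, we can compute in polynomial time an integer between $\hbeta(P)$ and $\hbeta(P)+2$, which equals $\hbeta(P)$ whenever $|\sigma|\ge3$.
\end{theorem}

\begin{proof}
The anisotropic part has signature $\sigma$, so $a\ge|\sigma|$. If it is definite then $a=|\sigma|$, and otherwise $a\le4$ by Meyer's theorem. The inequalities follow from \cref{thm:witt}. Symmetric Gaussian elimination diagonalizes $F$ and finds $n_+$ and $n_-$ in polynomial time.

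For the exact value we use the standard local computation of the Witt index~\cite{KopCzo}. Scale the variables so that the diagonal coefficients are integers, let $\Delta$ be their product, and factor $2\Delta$. Let $a_p$ be the dimension of the anisotropic part of $F$ over $\Q_p$. By Hasse--Minkowski, $a$ is the maximum of $|\sigma|$ and all the $a_p$. For a given $p$, the value of $a_p$ is determined by $n$, $\Delta$, and the Hasse invariant, and can be computed in polynomial time from the formulas for Hilbert symbols~\cite[Chapters~III and~IV]{Ser}.

If $p\nmid2\Delta$, then $a_p\le2$. For odd $n$ this gives $a_p=1\le|\sigma|$. For even $n$, we can have $a_p=2$ only if $(-1)^{n/2}\Delta$ is not a rational square, and that condition by itself implies $a\ge2$. So $a$ is the maximum of $|\sigma|$, the $a_p$ for $p\mid2\Delta$, and, when $n$ is even and $(-1)^{n/2}\Delta$ is not a square, the number $2$.
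\end{proof}

The \emph{quadratic residuosity problem} asks whether $t$ is a square modulo $N$, given an odd squarefree integer $N$ and an integer $0<t<N$ coprime to it. Its intractability is a standard cryptographic assumption. R\'onyai~\cite{Ron} connected it to the splitting of rational quaternion algebras, and hence to zeros of quadratic forms. We use a deterministic reduction based on the Euclidean algorithm.

\begin{theorem}
\label{thm:residuosity}
If a polynomial time algorithm returns $\hbeta(P)$ or $\hbeta(P)+1$ for every orthogonal polygon $P$, then quadratic residuosity can be decided in polynomial time.
\end{theorem}

\begin{proof}
The \emph{residue} of a diagonal rational form at a prime $p$ is obtained by writing each coefficient as $p^ku$ with $u$ prime to $p$, keeping those with $k$ odd, and taking the diagonal form over $\mathbb{F}_p$ with the coefficients $u$. It is \emph{trivial} if it is hyperbolic or, for $p=2$, if it has even dimension. A rational form is hyperbolic if and only if its signature is zero and all its residues are trivial~\cite[Chapter~IV, \S2]{MilHus}.

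Set $r_0=N$ and $r_1=t$. While $|r_i|>1$, choose $r_{i+1}\equiv-r_{i-1}\pmod{r_i}$ with $|r_{i+1}|\le|r_i|/2$. Consecutive terms are coprime, so the sequence ends at $r_s=\pm1$ after $O(\log N)$ steps. Let $F$ be the diagonal form with coefficients
\[ -r_0,\quad r_0r_1,\quad r_1r_2,\quad\dots,\quad r_{s-1}r_s, \]
followed by enough coefficients $\pm1$ to make its signature zero. Let $n$ be its dimension, which is even.

The coefficients divisible by a prime $p$ come in disjoint pairs, one pair for each $i$ with $p\mid r_i$. For $i\ge1$, the pair $r_{i-1}r_i$, $r_ir_{i+1}$ contributes either nothing to the residue or a trivial pair $u,-u$. For $i=0$, the pair contributes $-u,tu$ with $u=N/p$, which is trivial exactly when $t$ is a square modulo $p$. Thus $F$ is hyperbolic exactly when $t$ is a square modulo $N$.

The product of the coefficients is $(-1)^{n/2}$ times a square. An anisotropic part of dimension two would therefore have determinant equal to minus a square, and would have a nontrivial zero. So either $a=0$ or $a\ge4$. Choose a rational basis in which the variable with coefficient $r_0r_1>0$ is large enough to give $F$ positive area, and realize $F$ by \cref{lem:realize}. The resulting polygon needs $n/2$ rectangles if $t$ is a square, and at least $n/2+2$ otherwise.
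\end{proof}

\section{Hilbert's tenth problem}

We write $\mathrm{H10}(\Q)$ for the problem of deciding whether a system of polynomial equations with rational coefficients has a rational solution. As in the known reductions to tensor rank~\cite{Shi,SchSte}, we pass through a rank problem for matrices. A \emph{partial matrix} has some prescribed rational entries, and a \emph{completion} fills in the others with rational numbers. Hardness of completion to rank three goes back to Peeters~\cite{Pee} and Shitov~\cite{Shi}. To keep side lengths positive, we need a version in which the entries are bounded in advance.

\begin{lemma}
\label{lem:completion}
From an instance of $\mathrm{H10}(\Q)$ we can construct in polynomial time an integer $C\ge1$ and a partial matrix $A$, with prescribed entries in $[-C,C]$ and a prescribed $3\times3$ identity matrix in its upper left corner, such that:
\begin{itemize}
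\item If the instance is solvable, then $A$ has a completion of rank three with entries in $[-C,C]$.
\item If $A$ has any completion of rank at most three, then the instance is solvable.
\end{itemize}
The dimensions of $A$ are bounded in terms of the number of equations, the number of variables, and the degree.
\end{lemma}

\begin{proof}
We first bound the solutions, by a variant of a device used to reduce $\mathrm{H10}(\Q)$ to homogeneous equations~\cite{Smo}. Introduce variables for products until all equations have degree at most two. Replace each equation $f(\xi)=0$ by the polynomial equation $t^2f(\xi/t)=0$, and add the equation $t^2+2v^2=1$, where $t$ and $v$ are new variables. Since $\sqrt2$ is irrational, every rational solution has $t\ne0$ and gives a solution of the original system. Conversely, rational points are dense on this ellipse, so $t$ can be arbitrarily small. An original solution $\xi$ therefore gives a new solution $(t\xi,t,v)$ with all coordinates in $[-1,1]$.

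Next introduce variables for constants, including $0$ and $1$, and for products and partial sums, so that every equation has the form $\xi=c$, $\xi+\eta=\zeta$, or $\xi\eta=\zeta$. From the coefficients we can compute an integer $B\ge1$ that bounds the constants and such that, if there is a solution, there is one with all values in $[-B,B]$.

A matrix with a $3\times3$ identity in its upper left corner has rank three exactly when it has the form
\[ \begin{pmatrix} I&Y\\ X&XY\end{pmatrix}. \]
Each further row or column is then described by a vector in $\Q^3$. A partial matrix can prescribe any coordinates of these vectors and any inner products between a row vector and a column vector. We regard the rows as points and the columns as lines, require an incidence by prescribing a zero inner product, and encode arithmetic in the manner of von Staudt. An asterisk denotes an unprescribed coordinate.

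For each variable $\xi$ take lines $V_\xi=(1,0,*)$ and $H_\xi=(0,1,*)$. For each ordered pair of variables take a point $p_{\xi\eta}=(*,*,1)$ on $V_\xi$ and $H_\eta$. Require every $p_{\xi\xi}$ to lie on the line $(1,-1,0)$. These conditions force $p_{\xi\eta}=(\xi,\eta,1)$ for some assignment of rational values to the variables, and they can be met for any assignment. Now add one line for each equation:
\begin{itemize}
\item for $\xi=c$, the line $(1,0,-c)$ through $p_{\xi\xi}$;
\item for $\xi+\eta=\zeta$, a line $(1,-1,*)$ through $p_{0\xi}$ and $p_{\eta\zeta}$;
\item for $\xi\eta=\zeta$, a line $(*,-1,0)$ through $p_{1\xi}$ and $p_{\eta\zeta}$.
\end{itemize}
In the last two cases, the first incidence makes the missing coordinate equal to $\xi$, and the second is then the desired equation. A solution in $[-B,B]$ gives vectors with coordinates in $[-B,B]$, so we may take $C=3B^2$.
\end{proof}

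We also need the standard substitution method of algebraic complexity~\cite{BCS}, in the following form.

\begin{lemma}
\label{lem:substitute}
Let $G$ be a form of degree $d$ and let $\mu_1,\dots,\mu_k$ be linearly independent forms of degree $d-1$, none involving the variables $z_1,\dots,z_k$. Suppose that $G+\sum_i z_i\mu_i$ is written as a sum of products of $d$ linear forms. Then $k$ of these products can be made zero by substituting for each $z_i$ a linear form $\lambda_i$ that involves none of $z_1,\dots,z_k$. If, for some further variable $z$, every factor involving any $z_i$ is a combination of $z,z_1,\dots,z_k$, then the $\lambda_i$ can be taken to be multiples of $z$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Since $\mu_k\ne0$, some factor involves $z_k$. It vanishes under a substitution $z_k=\lambda+\sum_{i<k}c_iz_i$, where $\lambda$ involves none of the $z_i$. After this substitution the other products have sum
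\[ (G+\lambda\mu_k)+\sum_{i<k}z_i(\mu_i+c_i\mu_k), \]
and the forms $\mu_i+c_i\mu_k$ are independent. Apply induction, and put $\lambda_k=\lambda+\sum_{i<k}c_i\lambda_i$. Under the additional hypothesis, $\lambda$ is a multiple of $z$ and the substitution preserves that hypothesis.
\end{proof}

\begin{lemma}
\label{lem:hard-translation}
For each $d\ge3$, $\mathrm{H10}(\Q)$ reduces in polynomial time to deciding whether $\beta(P)\le m$.
\end{lemma}

\begin{proof}
Take $A$ and $C$ from \cref{lem:completion}. Let $A$ have $\nu$ positions, let $\Omega$ be the set of prescribed positions, and let $k=\nu-|\Omega|$. Choose a rational basis of positive numbers consisting of $x_a$ for each row, $y_b$ for each column, $z_{ab}$ for each unprescribed position, and one more number $z$. Make $x_1,y_1,z\in(1,2)$, all other $x_a$ and $y_b$ less than $1/(2C\nu)$, and all $z_{ab}$ greater than $2C$. Then $\sum M_{ab}x_ay_b>0$ for every matrix $M$ of the same shape with $M_{11}=1$ and entries in $[-C,C]$. In particular,
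\[ E=\sum_{(a,b)\in\Omega}A_{ab}\,x_a\otimes y_b\otimes z+\sum_{(a,b)\notin\Omega}x_a\otimes y_b\otimes z_{ab} \]
has positive volume. Use \cref{lem:realize} to construct $P$ with $\dehn(P)=E\otimes1^{\otimes(d-3)}$, and let $m=k+3$.

If the instance is solvable, let $M$ be a completion of rank three with entries in $[-C,C]$. Then
\[ E=\Bigl(\sum_{a,b}M_{ab}\,x_a\otimes y_b\Bigr)\otimes z+\sum_{(a,b)\notin\Omega}x_a\otimes y_b\otimes(z_{ab}-M_{ab}z). \]
The first parenthesized sum has rank three and positive area, so by the planar case of \cref{lem:realize} it is the invariant of three rectangles. The other $k$ terms have positive factors. Hence $\beta(P)\le k+3$.

Conversely, suppose that $\beta(P)\le k+3$. Apply linear projections of the first three tensor factors onto the spans of the $x$'s, the $y$'s, and the $z$'s, and of the remaining factors onto $\Q$. This writes $E$, viewed as a cubic polynomial, as a sum of at most $k+3$ products, each with one factor in each of these three groups of variables. Apply \cref{lem:substitute} to the variables $z_{ab}$. We obtain a completion $M$ for which $z\sum M_{ab}x_ay_b$ is a sum of at most three such products. Thus $M$ has rank at most three, and the instance is solvable.
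\end{proof}

With rotation, a side length may mix the three groups of variables, and the last step of this proof fails. We avoid the difficulty by encoding the whole completion in a single box.

\begin{lemma}
\label{lem:hard-rotation}
For each $d\ge3$, $\mathrm{H10}(\Q)$ reduces in polynomial time to deciding whether $\hbeta(P)\le m$.
\end{lemma}

\begin{proof}
Enlarge the partial matrix of \cref{lem:completion} by a diagonal identity block of order $d-3$, prescribing zeros in all other new positions. The result $A$ has the two properties of that lemma with rank $d$ in place of rank three. Let $\Omega$ be its set of prescribed positions. Introduce variables $x_a$ for its rows and $y_b$ for its columns, $\nu$ in all, and one more variable $z$. Call a monomial $z^{d-2}x_ay_b$ \emph{prescribed} if $(a,b)\in\Omega$. Let $\mu_1,\dots,\mu_k$ be all monomials of degree $d-1$ in these variables that divide no prescribed monomial. Since $d$ is fixed, there are polynomially many.

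Every unprescribed monomial of degree $d$ is divisible by some $\mu_i$. Indeed, if it has two $x$-factors or two $y$-factors, counted with multiplicity, we can delete a factor other than these two. Otherwise it is either divisible by $z^{d-1}$, or equal to $z^{d-2}x_ay_b$ with $(a,b)\notin\Omega$ and so divisible by $z^{d-3}x_ay_b$. In each case the divisor is one of the $\mu_i$.

With new variables $z_1,\dots,z_k$, define
\[ G=z^{d-2}\sum_{(a,b)\in\Omega}A_{ab}x_ay_b,\qquad F=G+\sum_{i=1}^kz_i\mu_i. \]
Let $K=(1+3C\nu)^d$. Choose a rational basis of positive numbers with $z\in(1,2)$, all $x_a,y_b<1/(3C\nu)$, and all $z_i>2K$. The value of $G$ is less than $z^{d-2}$ in absolute value, and is outweighed by the term with $\mu_i=z^{d-1}$. So $F$ has positive volume. Construct $P$ with $\symdehn(P)=F$ by \cref{lem:realize}, and let $m=k+1$.

Consider any product
\[ \Pi=\prod_{s=1}^d\Bigl(\alpha_sz+\sum_au_{as}x_a+\sum_bv_{bs}y_b\Bigr). \]
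Its coefficient of $z^{d-2}x_ay_b$ is $u_a^{\mathsf T}\Gamma v_b$, where $\Gamma$ is the $d\times d$ matrix with zero diagonal and $\Gamma_{st}=\prod_{h\ne s,t}\alpha_h$ for $s\ne t$. These coefficients therefore form a matrix of rank at most $d$.

If $\hbeta(P)\le k+1$, then by \cref{obs:project,lem:substitute} some polynomial $G+\sum\lambda_i\mu_i$ equals such a product $\Pi$, possibly zero. Its coefficients on the prescribed monomials are those of $G$. Hence $A$ has a completion of rank at most $d$, and the instance is solvable.

Conversely, suppose that $A$ has a completion $M$ of rank $d$ with entries in $[-C,C]$. Because $M$ contains a $d\times d$ identity submatrix, we can write $M_{ab}=u_a^{\mathsf T}w_b$, where the coordinates of $u_a,w_b\in\Q^d$ are entries of $M$. Take all $\alpha_s=1$. Then $\Gamma=J-I$, where $J$ is the all-ones matrix, and $\Gamma^{-1}=J/(d-1)-I$. The vectors $v_b=\Gamma^{-1}w_b$ have coordinates in $[-3C,3C]$. The resulting product $\Pi$ has positive factors and agrees with $G$ on the prescribed monomials, and the absolute values of its coefficients sum to at most $K$. Assign each unprescribed monomial of $\Pi$ to one $\mu_i$ dividing it. This gives $\Pi=G+\sum\lambda_i\mu_i$ for linear forms $\lambda_i$ whose values lie in $[-2K,2K]$. Therefore
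\[ F=\Pi+\sum_{i=1}^k(z_i-\lambda_i)\mu_i \]
is a sum of $k+1$ products with positive factors, and $\hbeta(P)\le k+1$.
\end{proof}

\begin{theorem}
\label{thm:h10}
Fix $d\ge3$. Given an orthogonal polytope $P$ with coordinates in a real number field and an integer $m$, the problems of deciding whether $\beta(P)\le m$ and whether $\hbeta(P)\le m$ are both equivalent to $\mathrm{H10}(\Q)$ under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
By \cref{lem:hard-translation,lem:hard-rotation}, it remains to reduce these problems to $\mathrm{H10}(\Q)$. We may assume that $m$ is positive and at most the number of input boxes. Since a box can be halved, we may ask for exactly $m$ boxes. Let the field be $\Q(\theta)$, where $\theta$ has minimal polynomial $f$ of degree $n$ and open isolating interval $I$. By \cref{obs:project}, each side may be taken to be $g(\theta)$ for a polynomial $g=\sum_{j<n}g_jX^j$ with unknown rational coefficients. Equality of the invariants is a system of at most $n^d$ polynomial equations in these unknowns.

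To express positivity, let $L$ be a positive integer bounding the absolute values of the derivatives of $1,X,\dots,X^{n-1}$ on $I$. Then $g(\theta)>0$ if and only if there are rational $u<v$ in $I$ with
\[ f(u)f(v)<0\qquad\text{and}\qquad g(u)>(v-u)\,L\sum_j(1+g_j^2). \]
These conditions imply $u<\theta<v$, and then $g(\theta)>0$ by the mean value theorem. Conversely, if $g(\theta)>0$, they hold for any sufficiently short rational interval around $\theta$. Finally, by the four-square theorem, each strict inequality $h>0$ can be replaced by the equation $h\cdot(w_1^2+w_2^2+w_3^2+w_4^2)=1$ in four new unknowns.
\end{proof}

The undecidability of $\mathrm{H10}(\Q)$ was announced by OpenAI~\cite{OAI}. Bhargava and Burungale~\cite{BhaBur} give a Diophantine definition of $\mathbb{Z}$ in $\Q$ and deduce that, for some fixed $N$, it is undecidable whether an integer quartic in $N$ variables has a rational zero. Both works are recent preprints, and only the following corollary depends on them.

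\begin{corollary}
\label{cor:undecidable}
Assume the stated result of~\cite{BhaBur}. For each $d\ge3$ there is a constant $c_d$ such that neither $\beta$ nor $\hbeta$ is computable, even for polytopes given as unions of at most $c_d$ boxes. No algorithm approximates either number with ratio $1+1/(c_d+1)$.
\end{corollary}

\begin{proof}
For quartics in $N$ variables, the matrix of \cref{lem:completion} has bounded dimensions. The invariants in our reductions then have boundedly many terms, and \cref{lem:realize} realizes them by at most some number $c_d$ of boxes. On these inputs, an approximation with the stated ratio would exceed the optimum by less than one, and so would determine it.
\end{proof}

\section{Conclusions}

We have found all pairs of values taken by the rank of the Dehn invariant and the minimum number of boxes, in every dimension, with and without rotation. The two numbers always agree in the plane, and in dimension $d$ their ratio can approach $d-1$. Computing the minimum is linear algebra for polygons without rotation. For polygons with rotation its difficulty lies between quadratic residuosity and factoring, and from three dimensions on it is that of solving arbitrary equations over $\Q$.

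Two algorithmic questions remain. Our planar algorithm with rotation counts the rectangles, and \cref{lem:realize} constructs them in polynomial time from a decomposition~\eqref{eq:witt}, but we have not bounded the time needed to find that decomposition. What is the exact complexity of this construction problem? In three dimensions, \cref{cor:undecidable} excludes only approximation ratios close to one. Does any algorithm achieve a constant ratio? By \cref{thm:main}, without rotation this is equivalent to the same question for tensor rank over $\Q$.

\end{document}
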